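\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\red}{\operatorname{red}}

\title{A short proof of the Hanani--Tutte theorem\\ for approximating maps of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fulek and Kyn\v{c}l proved that if a map of a graph $G$ to a surface can be approximated by an independently even drawing, then it can be approximated by an embedding with the same rotations at the even vertices, unless an iterated derivative of the map contains a cycle that winds too many times. We give a short self-contained proof, for orientable and non-orientable surfaces alike. We replace the drawing by a bilinear form over $\Z_2$ at every vertex and a tournament in every pipe, and we strengthen the induction so that it constrains the rotation at every vertex, even or not. Clusters can then be contracted outright. The normal form, the redrawing arguments and the planar Hanani--Tutte theorem are no longer needed, and the bound on the number of derivatives drops from $2|E(G)|$ to $\min\{|V(G)|,|E(G)|\}$.
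\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

By the theorem of Hanani and Tutte~\cite{Ha,Tu}, a graph is planar as soon as it has an \emph{independently even} drawing in the plane, one in which every two edges without a common end cross an even number of times. Suppose now that drawings have to stay close to a given piecewise linear map of the graph to a surface. If the map can be approximated by independently even drawings, can it be approximated by embeddings?

Not always. Repov\v{s} and A.~Skopenkov~\cite{RS} observed that a cycle running three times around a circle is a counterexample, and conjectured that trees provide none. M.~Skopenkov~\cite{Sk} used the derivative of Minc~\cite{Mi} to settle the case of paths, and that of subcubic graphs mapped to a circle. He conjectured that the only further obstruction in general is a winding cycle in an iterated derivative. Fulek and Kyn\v{c}l~\cite{FK} proved this for their own extension of the derivative, and deduced that approximability by embeddings can be decided in polynomial time. Later algorithms for this problem and its generalizations~\cite{AFT,BFR} avoid independently even drawings, and so do not reprove the theorem. We know of no proof other than the one in~\cite{FK}.

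\paragraph{Notation.}
We use the combinatorial setting of~\cite{FK}. Let $G$ be a finite loopless multigraph; loops will arise only through contractions. Let $H$ be a simple graph embedded in a surface, orientable or not. Its \emph{thickening} $\cH$ is a regular neighborhood of $H$, made of a disc $\cD(\nu)$ for each vertex $\nu$ and a rectangle $\cP(\rho)$, the \emph{pipe}, for each edge $\rho$. A pipe is attached to two discs along a pair of opposite sides, its \emph{valves}. We also call $\rho$ itself a pipe.

Drawings are piecewise linear and in general position, and edges are drawn as simple curves. The \emph{rotation} at a vertex is the cyclic order of the edge ends there, with respect to a fixed orientation of the disc containing the vertex.

\paragraph{Instance.}
An \emph{instance} is a triple $I=(G,H,\varphi)$, where $\varphi\colon V(G)\to V(H)$ sends adjacent vertices to equal or adjacent vertices. The sets $V_\nu=\varphi^{-1}(\nu)$ are the \emph{clusters}. An edge of $G$ is either a \emph{cluster edge}, with both ends in one cluster, or a \emph{pipe edge}. We write $E_\rho$ for the set of edges mapped onto $\rho$, and say that they lie in $\rho$. The map $\varphi$ is \emph{locally injective} if there are no cluster edges and no two edges with a common end lie in the same pipe.

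Consider drawings of $G$ in the interior of $\cH$ such that
\begin{enumerate}[(A)]
\item each cluster $V_\nu$ lies in the interior of $\cD(\nu)$, and
\item each edge meets each circle $\partial\cD(\nu)$ at most once, and then in a crossing.
\end{enumerate}
Such a drawing is an \emph{approximation} of $I$ if it is an embedding, and a \emph{$\Z_2$-approximation} if it is independently even.

\subsection{The result}

A vertex is \emph{even} in a drawing if every two edges incident to it cross an even number of times. An approximation is \emph{compatible} with a $\Z_2$-approximation $\psi_0$ if it has the same rotation as $\psi_0$ at every even vertex of $\psi_0$. The $i$th derivative $I^{(i)}=(G^{(i)},H^{(i)},\varphi^{(i)})$ is defined in Section~\ref{sec:def}. It is the derivative of~\cite{FK} with the connected components of the clusters contracted; see Remark~\ref{rem:same}.

\begin{theorem}
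\label{thm:main}
Let $\psi_0$ be a $\Z_2$-approximation of $I=(G,H,\varphi)$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $I$ has an approximation compatible with $\psi_0$.
\item $I$ has no approximation, and for some $i$ with $1\le i\le\min\{|V(G)|,|E(G)|\}$ the map $\varphi^{(i)}$ is locally injective and $G^{(i)}$ has a connected component $C$ that is a cycle, such that the restriction of $I^{(i)}$ to $C$ has no approximation.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1]{FK}, where the bound is $i\le 2|E(G)|$. The bound $|V(G)|$ is the one in M.~Skopenkov's conjecture~\cite[Conjecture~1.6]{Sk}. When $H$ is a single vertex, Theorem~\ref{thm:main} is the unified Hanani--Tutte theorem~\cite{FKP,PSS}, which we therefore reprove on the way. The derivative of a forest is a forest, so as in~\cite{FK} we obtain the conjecture of Repov\v{s} and A.~Skopenkov.

\begin{corollary}
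If $G$ is a forest and $I$ has a $\Z_2$-approximation, then $I$ has an approximation.
\end{corollary}

\paragraph{The simplification.}
Taking the derivative calls for contracting the connected components of the clusters, but an embedding of the contracted graph need not extend to the original one. The induction in~\cite{FK} controls the rotations only at even vertices, so only even parts may be contracted. Exposing these parts is the job of the normal form, the longest step of that proof.

We control the rotation at every vertex. Each vertex carries a \emph{parity rotation}, a mod~$2$ analogue of a cyclic order. It has analogues of intervals, called modules, and we require the embedding to realize all modules as intervals, suitably oriented. This requirement survives contracting an edge, deleting a loop and splitting a vertex, so no normal form is needed. Moreover, $\psi_0$ is inspected only once. After that, one bilinear identity replaces the surgery on drawings.

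\paragraph{Earlier ideas that we use.}
The plan of differentiating, integrating and finally examining cycles is that of~\cite{Mi,Sk,FK}. The derivative, the potential in Section~\ref{sec:proof} and the use of Claim~\ref{claim:wall} come from~\cite{FK}. Orders of the edges in a pipe, and their mod~$2$ versions, appear in~\cite{AFT,FK,FKMP,Go}. Contracting edges and removing loops is how Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSS} prove the weak Hanani--Tutte theorem, and condition~\eqref{eq:F} below is in the spirit of the homological proof by Cairns and Nikolayevsky~\cite{CN}.

Parity rotations are equivalent to switching classes of tournaments, also known as oriented two-graphs~\cite{BC}. The argument about overlapping modules in Claim~\ref{claim:split} is standard in modular decomposition~\cite{Ga}. It is related to PC-trees~\cite{HM}, which also inspired the normal form of~\cite{FK}. Our contribution is the induction hypothesis of Definition~\ref{def:follow} and the calculus that carries it through the derivative.

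\paragraph{Organization.}
Section~\ref{sec:prelim} introduces parity rotations and turns $\psi_0$ into algebraic data, a \emph{formal approximation}. Section~\ref{sec:def} defines the derivative and states three claims, which say that formal approximations pass to the derivative and that embeddings come back. They are proved in Sections~\ref{sec:red}--\ref{sec:int}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. No outside result is used beyond the elementary topology of curves in a disc.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Parity rotations}

A \emph{tournament} on a finite set $X$ is a function $t\colon X\times X\to\Z_2$ with $t(a,a)=0$ and $t(a,b)+t(b,a)=1$ for $a\neq b$. We read $t(a,b)=1$ as ``$a$ precedes $b$''. Linear orders are the tournaments with no directed triangle. The \emph{reverse} of $t$ is $\bar t(a,b)=t(b,a)$. The \emph{concatenation} $st$ of tournaments on disjoint sets extends both, and puts every element of $s$ before every element of $t$. For $A,B\subseteq X$ let $t(A,B)=\sum_{a\in A,\,b\in B}t(a,b)$. This is a bilinear form over $\Z_2$, and
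\begin{equation}
\label{eq:rev}
t(A,B)+\bar t(A,B)=|A||B|+|A\cap B|.
\end{equation}

\begin{claim}
\label{claim:glue}
Let $r,s_1,s_2$ be tournaments on disjoint sets $X_0,X_1,X_2$. Let $A_j,B_j\subseteq X_j$ satisfy $|A_0|\equiv|A_1|\equiv|A_2|$ and $|B_0|\equiv|B_1|\equiv|B_2|$ modulo $2$. Write $A_{jk}=A_j\cup A_k$ and $B_{jk}=B_j\cup B_k$. Then
\[
(rs_1)(A_{01},B_{01})+(\bar rs_2)(A_{02},B_{02})=|A_0\cap B_0|+(s_1s_2)(A_{12},B_{12}).
\]
\end{claim}
\begin{proof}
Each of the three concatenations evaluates to the sum of the values of its two factors, plus $|A_0||B_0|$. Now apply~\eqref{eq:rev} to $r$.
\end{proof}

A \emph{parity rotation} on $X$ is the restriction $[t]$ of such a form to pairs of subsets of even size. Reversing all pairs that contain a fixed element $x$ changes $t(A,B)$ by $|B\setminus\{x\}|$ if $x\in A$, and by a further $|A\setminus\{x\}|$ if $x\in B$. So it does not change $[t]$. It follows that $[st]=[ts]$, and that every parity rotation is represented by a tournament in which a prescribed element precedes all others.

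For $\beta=[t]$ and distinct $a,b,c,d$ we put
\[
\beta(a,b,c)=\beta(\{a,b\},\{a,c\})=t(a,b)+t(b,c)+t(c,a),
\]
so that $\beta(\{a,b\},\{c,d\})=\beta(a,b,c)+\beta(a,b,d)$. These values determine $\beta$. If $t$ is a linear order, then $\beta(a,b,c)=0$ exactly when $a,b,c$ appear in this cyclic order. We thus regard cyclic orders as special parity rotations. On at most three elements there are no others.

Disjoint sets $A,B$ are \emph{unlinked} if $\beta(a,a',\cdot)$ is constant on $B$ for all distinct $a,a'\in A$. Equivalently, $\beta(A_0,B_0)=0$ for all even $A_0\subseteq A$ and $B_0\subseteq B$. By~\eqref{eq:rev} this relation is symmetric. A \emph{module} is a set that is unlinked from its complement. In a cyclic order, unlinked sets are those that do not interleave, and modules are the intervals. In $[st]$, the ground sets of $s$ and $t$ are modules.

Let $A,B$ be complementary nonempty modules. The \emph{quotient} $\beta/A$ is the restriction of $\beta$ to $B\cup\{a\}$, where $a\in A$ stands for all of $A$. Since $\beta(b,b',\cdot)$ is constant on $A$ for $b,b'\in B$, the choice of $a$ is immaterial, and a subset of $B$ is a module of $\beta$ if and only if it is a module of $\beta/A$.

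\subsection{Following a parity rotation}

A \emph{triad} of $\beta$ is a partition of $X$ into three nonempty modules $Y_1,Y_2,Y_3$. The value $\beta(y_1,y_2,y_3)$ is the same for all \emph{transversals} $(y_1,y_2,y_3)\in Y_1\times Y_2\times Y_3$.

\begin{definition}
\label{def:follow}
A cyclic order $\pi$ of $X$ \emph{follows} $\beta$ if every module of $\beta$ is an interval of $\pi$, and $\pi$ agrees with $\beta$ on the transversals of every triad of $\beta$.
\end{definition}

Once the modules are known to be intervals, it suffices to check one transversal of each triad. If $\beta$ is a cyclic order, then every triple is a transversal of a triad, so $\beta$ is the one and only cyclic order that follows $\beta$.

\begin{claim}
\label{claim:split}
Let $A,B$ be complementary nonempty modules of $\beta$. A cyclic order $\pi$ follows $\beta$ if and only if $A$ is an interval of $\pi$, and $\pi/A$ and $\pi/B$ follow $\beta/A$ and $\beta/B$.
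\end{claim}
\begin{proof}
Say that a partition \emph{cuts} a set if the set meets at least two of its parts. A module $Y$ counts as the partition $\{Y,X\setminus Y\}$. The modules and triads of $\beta/A$ correspond to those of $\beta$ that do not cut $A$, and likewise for $B$. This proves the ``only if'' part. For the ``if'' part it leaves only the modules and triads that cut both $A$ and $B$.

Let $Y$ be such a module, and consider the four nonempty \emph{corners}
\[
A_1=A\cap Y,\quad A_2=A\setminus Y,\quad B_1=B\cap Y,\quad B_2=B\setminus Y.
\]
For $a,a'\in A_1$, the function $\beta(a,a',\cdot)$ is constant on $B$ and on $X\setminus Y$. These two sets intersect and their union is $X\setminus A_1$. So $A_1$ is a module, and by symmetry so is every corner. The triad $\{A_1,A_2,B\}$ does not cut $B$, and the triad $\{B_1,B_2,A\}$ does not cut $A$. Hence the corners are intervals of $\pi$, and $\pi$ agrees with $\beta$ on all triples from three different corners. For $a_j\in A_j$ and $b_j\in B_j$ we get $\pi(\{a_1,b_1\},\{a_2,b_2\})=\beta(\{a_1,b_1\},\{a_2,b_2\})=0$. Thus $A_1$ and $B_1$ are adjacent in $\pi$, and $Y$ is an interval.

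If a triad cuts both $A$ and $B$, then one of its parts, $Y$, meets both, and so does $X\setminus Y$. From the other two parts we can therefore choose one element each, so that one lies in $A$ and the other in $B$. With any element of $Y$ they form a transversal from three different corners, on which $\pi$ and $\beta$ agree.
\end{proof}

\begin{claim}
\label{claim:extend}
If $L\subseteq X$, then every cyclic order of $L$ that follows $\beta|_L$ extends to a cyclic order of $X$ that follows $\beta$.
\end{claim}
\begin{proof}
It is enough to treat $L=X\setminus\{x\}$, which we do by induction on $|X|$. If $|X|\le3$, take $\beta$ itself. Let $|X|\ge4$. If there are no complementary modules $A,B$ with $|A|,|B|\ge2$, then every cyclic order follows $\beta$. Otherwise let $x\in A$, and let $\pi$ be the given order. By Claim~\ref{claim:split}, the set $A\setminus\{x\}$ is an interval of $\pi$, the order $\pi/(A\setminus\{x\})$ follows $\beta/A$, and $\pi/B$ follows $\beta/B$ with $x$ deleted. By induction we can insert $x$ into $\pi/B$ so that the result follows $\beta/B$. Insert $x$ at the same place of the interval $A\setminus\{x\}$ in $\pi$, and apply Claim~\ref{claim:split} again.
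\end{proof}

\begin{claim}
\label{claim:loops}
Let $X$ be partitioned into a possibly empty set $L$ and some pairs, all mutually unlinked in $\beta$. Then every cyclic order of $L$ that follows $\beta|_L$ extends to a cyclic order of $X$ that follows $\beta$ and in which no two parts interleave.
\end{claim}
\begin{proof}
We use induction on $|X|$. If every pair is a module, then Claim~\ref{claim:extend} suffices, since it makes the pairs intervals. Otherwise there is a pair $\{x,y\}$ for which both sets $S_j=\{z:\beta(x,z,y)=j\}$, $j=0,1$, are nonempty. Each of the other parts lies in $S_0$ or in $S_1$. Apply induction to $S_0\cup\{x,y\}$ and to $S_1\cup\{x,y\}$. In the restriction of $\beta$ to $S_j\cup\{x,y\}$, the sets $\{x\},S_j,\{y\}$ form a triad. So the two orders obtained read $(x,S_0,y)$ and $(y,S_1,x)$. Combine them into $\pi=(x,S_0,y,S_1)$. This extends the given order, and no two parts interleave. It remains to check that $\pi$ follows $\beta$.

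A module that avoids $x$ and $y$ lies in $S_0$ or in $S_1$, and is an interval there. A module that contains $y$ but not $x$ consists of a final segment of $S_0$, the element $y$, and an initial segment of $S_1$. The remaining modules are complements of these. So all modules are intervals.

If a triad has $x$ and $y$ in different parts, then it has a transversal $(x,z,y)$, on which $\pi$ and $\beta$ agree by construction. If $x$ and $y$ lie in the same part, then the complement of this part is a module and so lies in one $S_j$. The triad then restricts to a triad on $S_j\cup\{x,y\}$, where the orders agree by induction.
\end{proof}

\subsection{Formal approximations}

Let $X_v$ be the set of edge ends at a vertex $v$. We identify an end with its edge unless the edge is a loop. Let $K_\nu$ and $L_\nu$ be the sets of cluster edges and of pipe edges, respectively, with an end in $V_\nu$. For a set $Z$ of edges let $Z_v$ be the set of their ends at $v$. We call $Z\subseteq K_\nu\cup L_\nu$ a \emph{$\nu$-cycle} if $|Z_v|$ is even for all $v\in V_\nu$. In this case $|Z\cap L_\nu|$ is even too.

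A \emph{tournament in the pipe} $\rho$ assigns a tournament on $E_\rho$ to each of the two directions across $\cP(\rho)$, the two being reverses of each other. Given one in every pipe, walk around $\partial\cD(\nu)$ in the positive direction and concatenate the tournaments of the valves in the order and direction in which they are traversed. This gives a tournament $t_\nu$ on $L_\nu$, and $[t_\nu]$ does not depend on the starting valve.

\begin{definition}
A \emph{formal approximation} of $I$ consists of a tournament in every pipe and a parity rotation $\beta_v$ on $X_v$ for every vertex $v$, such that for every $\nu$ and all $\nu$-cycles $Z,W$,
\begin{equation}
\label{eq:F}
\sum_{v\in V_\nu}\beta_v(Z_v,W_v)+|Z\cap W\cap K_\nu|=t_\nu(Z\cap L_\nu,\,W\cap L_\nu).
\tag{F}
\end{equation}
An approximation \emph{follows} it if the rotation at every vertex $v$ follows $\beta_v$.
\end{definition}

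When we reverse the orientation of $\cD(\nu)$, we also reverse $\beta_v$ for all $v\in V_\nu$. This only exchanges $Z$ and $W$ in~\eqref{eq:F}, so the orientations may be chosen at will.

\begin{claim}
\label{claim:drawing}
A $\Z_2$-approximation $\psi_0$ yields a formal approximation in which $\beta_v$ is the rotation of $\psi_0$ at $v$ for every even vertex $v$. If $\psi_0$ is an embedding, the tournaments are linear orders.
\end{claim}
\begin{proof}
We may assume that there are no crossings in the pipes, since we can shrink each pipe to a thin collar of one valve and add the rest of it to the disc at the other end. Let $\mathrm{cr}_\nu(e,f)$ count the crossings of $e$ and $f$ in $\cD(\nu)$. Let $\pi_v$ be the rotation at $v$, and $\sigma$ the cyclic order of $L_\nu$ on $\partial\cD(\nu)$. We first show that all $\nu$-cycles $Z,W$ satisfy
\begin{equation}
\label{eq:top}
\sum_{v\in V_\nu}\pi_v(Z_v,W_v)+|Z\cap W\cap K_\nu|+\sum_{\substack{e\in Z,\ f\in W\\ e\ne f}}\mathrm{cr}_\nu(e,f)=\sigma(Z\cap L_\nu,\,W\cap L_\nu).
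\end{equation}

Take two systems of arcs and closed curves in a disc, whose endpoints form disjoint sets $A,B$ on the boundary. Modulo $2$, they cross as many times as there are pairs in $A\times B$ whose first element comes earlier along the boundary. Now replace each edge of $W$ by a close parallel copy. Remove a small disc around each vertex, and inside it join the ends of $Z$ in pairs and the ends of the copy of $W$ in pairs. Apply the preceding fact to $\cD(\nu)$ and to each small disc. This gives~\eqref{eq:top}, except that in place of $|Z\cap W\cap K_\nu|$ we count the places on these circles where an edge of $Z\cap W$ comes just before its own copy. For a cluster edge this happens at exactly one of its two ends. For a pipe edge it happens at its vertex if and only if it happens on $\partial\cD(\nu)$. So~\eqref{eq:top} holds.

Two edges that cross an odd number of times have a common end, and this vertex is not even. \emph{Charge} the pair to one such end. Obtain $\beta_v$ from a linear order representing $\pi_v$ by reversing the pairs charged to $v$. Let $c_\nu(e,f)\in\Z_2$ be $\mathrm{cr}_\nu(e,f)$, increased by $1$ if the pair is charged to a vertex of $V_\nu$. Then $\sum_\nu c_\nu(e,f)=0$. Since $H$ is simple, two edges visit two common discs only if they lie in the same pipe. Hence $c_\nu(e,f)=0$ unless $e$ and $f$ lie in one pipe $\nu\mu$, and in that case $c_\nu(e,f)=c_\mu(e,f)$. Define the tournament in this pipe by ordering its edges as they are drawn and reversing the pairs with $c_\nu(e,f)=1$. Adding the sum of $c_\nu(e,f)$ over $e\in Z$, $f\in W$, $e\neq f$ to both sides of~\eqref{eq:top} gives~\eqref{eq:F}.
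\end{proof}

\section{Reduced form and derivative}
\label{sec:def}

\subsection{Reduced form}

An instance is \emph{reduced} if it has no cluster edges. The \emph{reduction} $\red(I)$ is obtained by contracting each connected component of each $G[V_\nu]$ to a vertex and deleting the loops. All pipe edges are kept, including multiple ones.

\begin{claim}
\label{claim:red}
A formal approximation of $I$ induces one of $\red(I)$ with the same tournaments. If $\red(I)$ has an approximation following the latter, then $I$ has an approximation following the former.
\end{claim}

In a reduced instance the $\nu$-cycles are spanned by the pairs of edges with a common end in $V_\nu$. Both sides of~\eqref{eq:F} are bilinear, so the condition becomes:
\begin{equation}
\label{eq:R}
\text{the sets $X_v$, $v\in V_\nu$, are mutually unlinked in $[t_\nu]$, and $\beta_v=[t_\nu]|_{X_v}$.}
\tag{R}
\end{equation}

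\subsection{Derivative}

Let $I$ be a reduced instance with a formal approximation. The \emph{type} of a vertex is the set of pipes containing its edges, and its \emph{pipe degree} is the size of its type. Vertices of one cluster are \emph{parallel} if they have the same type and pipe degree $2$. A \emph{class} is either a maximal set of parallel vertices or a single vertex of pipe degree at least $3$.

Fix a pipe $\rho$ at $\nu$, and start the concatenation $t_\nu$ at the valve of $\rho$. Let $u,v\in V_\nu$ be distinct vertices of pipe degree at least $2$ whose types contain $\rho$. Choose edges $a,a'$ at $u$ and $b,b'$ at $v$ with $a,b\in E_\rho$ and $a',b'\notin E_\rho$. Then $t_\nu(a,b')=1$ and $t_\nu(a',b)=0$. Since $t_\nu(\{a,a'\},\{b,b'\})=0$ by~\eqref{eq:R}, we get
\begin{equation}
\label{eq:nest}
t_\nu(a,b)=t_\nu(b',a').
\end{equation}
The right side does not involve $a$ or $b$. So $s_{\nu\rho}(u,v)=t_\nu(a,b)$ is a well-defined tournament on such vertices.

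\begin{claim}
\label{claim:order}
\begin{enumerate}[(i)]
\item On a class of type $\{\rho,\rho'\}$ we have $s_{\nu\rho'}=\bar s_{\nu\rho}$.
\item The tournament $s_{\nu\rho}$ is the concatenation of its restrictions to the classes, in an order that depends only on $I$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (i) restates~\eqref{eq:nest}. If $u,v$ lie in different classes, we can choose $a'$ and $b'$ in different pipes. Then~\eqref{eq:nest} shows that $s_{\nu\rho}(u,v)$ is determined by the two types and the order of the valves. It remains to exclude a directed triangle of classes. If three vertices form a directed triangle, then by~\eqref{eq:nest} so do any three edges chosen at them outside $E_\rho$, one at each. A directed triangle in a concatenation lies within one factor. So all these edges lie in one pipe, and the three vertices are parallel.
\end{proof}

\paragraph{Construction of $H'$ and its thickening.}
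Choose one vertex in every class in $V_\nu$, and one of its edges in every pipe of its type. By Claim~\ref{claim:order}, $t_\nu$ orders the chosen edges linearly, and by~\eqref{eq:R} the stars of different chosen vertices do not interleave. Draw these stars disjointly in $\cD(\nu)$, ending on the valves in this order.

Now regard each rectangle $\cP(\rho)$ as the disc of a new vertex $\rho^*$. Thicken each star with two edges to a new pipe. Thicken the star of each vertex $v$ of pipe degree at least $3$ to the disc of a new vertex $v^*$, with one new pipe for each of its edges. The result is the thickening $\cH'\subseteq\cH$ of a simple graph $H'$. It does not depend on the formal approximation.

\begin{definition}
Let $\hat G$ be obtained from $G$ as follows. Replace each vertex $v$ by vertices $v_\rho$, one for each $\rho$ in its type, where $v_\rho$ takes over the edges of $v$ in $E_\rho$. If $v$ has pipe degree $2$, join its two copies by a new edge. If it has pipe degree at least $3$, keep $v$ as a \emph{center} and join it to all its copies. Call the new edges \emph{links}. Put $\hat\varphi(v_\rho)=\rho^*$, and $\hat\varphi(v)=v^*$ for a center $v$. Let $\hat I=(\hat G,H',\hat\varphi)$.

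The \emph{derivative} of $I$ is $I'=\red(\hat I)$. The derivative of an instance that is not reduced is the derivative of its reduction. We put $I^{(1)}=I'$ and $I^{(i+1)}=(I^{(i)})'$.
\end{definition}

\begin{claim}
\label{claim:der}
A formal approximation of a reduced instance $I$ induces one of $\hat I$. Each new tournament is isomorphic to a subtournament of an old one.
\end{claim}

\begin{claim}
\label{claim:int}
If $\hat I$ has an approximation following the induced formal approximation, then $I$ has an approximation following the given one.
\end{claim}

\begin{remark}
\label{rem:same}
We compare this definition with the one in~\cite[Section~3]{FK}, disregarding isolated vertices. There the instance is first brought to a normal form. This keeps the pipe edges, and keeps track of which of them are attached to the same component of a cluster, so it does not change the reduction. In the normal form each such component is a tree that splits into one branch for each of its pipes, joined by an edge or through a central vertex. The derivative sends the branch for $\rho$ to $\rho^*$. Contracting the branches gives exactly $\hat I$. The thickenings agree as well, since every disjoint drawing of the stars satisfies~\eqref{eq:nest}.

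By induction, $I^{(i)}$ is the reduction of the $i$th derivative of~\cite{FK}. The leaves of the trees in their normal form carry pipe edges. So if $\varphi^{(i)}$ is locally injective, their $i$th derivative in normal form is a subdivision of ours. In~\cite[Sections~8 and~9]{FK}, local injectivity is likewise understood after suppressing the subdividing vertices.
\end{remark}

\section{Reduction}
\label{sec:red}

\begin{proof}[Proof of Claim~\ref{claim:red}]
We first contract the cluster edges that are not loops, one at a time, and then delete the loops. We check both assertions at every step.

\emph{Contracting an edge.}
Let $e=uv\in K_\nu$ with $u\ne v$. Write $\beta_u=[e\,s_1]$ and $\beta_v=[e\,s_2]$, where $s_1$ and $s_2$ are tournaments on $A=X_u\setminus\{e\}$ and $B=X_v\setminus\{e\}$. Contract $e$ to a vertex $w$, and put $\beta_w=[s_1s_2]$. A $\nu$-cycle of $G/e$ becomes a $\nu$-cycle of $G$ when we add $e$ if it has an odd number of ends in $A$. By Claim~\ref{claim:glue} with $X_0=\{e\}$, the left side of~\eqref{eq:F} is the same in both graphs. So we have a formal approximation of the contracted instance.

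Take an approximation that follows it. If $A$ and $B$ are nonempty, they are modules of $\beta_w$, with $\beta_w/B=\beta_u$ and $\beta_w/A=\beta_v$. By Claim~\ref{claim:split} they are intervals of the rotation at $w$. Hence $w$ can be split back into the edge $uv$, and the rotations at $u$ and $v$ follow $\beta_u$ and $\beta_v$. If, say, $A$ is empty, then $\beta_w=\beta_v|_B$, and we draw $e$ as a short pendant edge at a position given by Claim~\ref{claim:extend}.

\emph{Deleting the loops.}
Suppose that all cluster edges are loops. Let $L$ be the set of pipe edges at a vertex $w$. Each loop at $w$ is a $\nu$-cycle, and so is each pair of edges in $L$. By~\eqref{eq:F}, the set $L$ and the pairs of ends of the loops at $w$ are mutually unlinked in $\beta_w$. Delete these loops and restrict $\beta_w$ to $L$; this preserves~\eqref{eq:F}. Given an approximation that follows the result, Claim~\ref{claim:loops} extends its rotation at $w$ to a cyclic order of $X_w$ that follows $\beta_w$. In this order no loop interleaves with $L$ or with another loop. So the loops can be drawn near $w$ in this order without crossings.
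\end{proof}

\section{Derivative of a formal approximation}
\label{sec:der}

\begin{proof}[Proof of Claim~\ref{claim:der}]
The pipe edges of $\hat I$ are the links. A new pipe at a vertex $v^*$ contains a single link. The links in any other new pipe correspond to the vertices of a class of some type $\{\rho,\rho'\}$ in some $V_\nu$. The circle $\partial\cD(\nu)$ runs across the two ends of this pipe in opposite directions. To these directions we assign the restrictions of $s_{\nu\rho}$ and $s_{\nu\rho'}$ to the class, which are reverses of each other by Claim~\ref{claim:order}(i). They are isomorphic to subtournaments of old tournaments.

At a center $v$ we take the cyclic order of its pipes. Then~\eqref{eq:F} holds at $v^*$. If $v$ has pipe degree $1$, we put $\beta_{v_\rho}=\beta_v$. Otherwise we let the link at $v_\rho$ be represented by an edge of $v$ outside $E_\rho$, and let $\beta_{v_\rho}$ be the restriction of $\beta_v$ to this edge and $X_v\cap E_\rho$. That is, $\beta_{v_\rho}=\beta_v/(X_v\setminus E_\rho)$. These parity rotations refer to the orientation that extends that of the old disc of $v$.

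It remains to verify~\eqref{eq:F} at $\rho^*$, where $\rho=\nu\mu$. Orient $\cD(\nu)$, $\cP(\rho)$ and $\cD(\mu)$ coherently. Let $r$ be the tournament on $E_\rho$ read along $\partial\cD(\nu)$, so that $\bar r$ is read along $\partial\cD(\mu)$. Put $s_1=\bar s_{\nu\rho}$ and $s_2=\bar s_{\mu\rho}$, viewed as tournaments on the links at $\rho^*$. The boundary of $\cP(\rho)$ traverses each valve against the direction of the adjacent disc, so $t_{\rho^*}=s_1s_2$ by Claim~\ref{claim:order}(ii). By~\eqref{eq:nest}, the restriction of $t_\nu$ to $E_\rho$ and the edges representing the links is $rs_1$. Similarly, the restriction of $t_\mu$ is $\bar rs_2$.

Split a $\rho^*$-cycle $Z$ into $Z_0\subseteq E_\rho$, the links $Z_1$ on the side of $\nu$, and the links $Z_2$ on the side of $\mu$. When links are replaced by their representatives, $Z_{01}=Z_0\cup Z_1$ becomes a $\nu$-cycle of $I$ and $Z_{02}$ becomes a $\mu$-cycle. In particular, $|Z_0|\equiv|Z_1|\equiv|Z_2|$. Split a second $\rho^*$-cycle $W$ in the same way. Adding~\eqref{eq:F} for $\nu$ and for $\mu$, and using Claim~\ref{claim:glue}, we get
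\begin{align*}
\sum_{v}\beta_{v_\rho}(Z_{v_\rho},W_{v_\rho})
&=(rs_1)(Z_{01},W_{01})+(\bar rs_2)(Z_{02},W_{02})\\
&=|Z_0\cap W_0|+t_{\rho^*}(Z_{12},W_{12}).
\end{align*}
This is~\eqref{eq:F} at $\rho^*$.
\end{proof}

\section{Integration}
\label{sec:int}

We need a version of the well-known fact that some simple closed curve crosses every edge of a plane bipartite graph exactly once; compare~\cite[Section~7]{FK}.

\begin{claim}
\label{claim:wall}
Let a bipartite multigraph with parts $U_1,U_2$ be embedded in the interior of a rectangle. Let each vertex of $U_1$ be joined to the left side, and each vertex of $U_2$ to the right side, by at most one further arc, its \emph{leg}. Suppose that the legs are disjoint and cross no edge. Then some arc from the top to the bottom crosses every edge exactly once, avoids the vertices and legs, and has $U_1$ on its left and $U_2$ on its right.
\end{claim}
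\begin{proof}
Let $F$ be the forest formed by the right side, $U_2$ and the legs at $U_2$. As long as possible, enlarge $F$ by an arc that joins two of its components and otherwise avoids $F$, the graph, the legs and the boundary.

Suppose that in the end some $u\in U_2$ is not in the component of the right side. Label each point of $F$ by its component, and each inner point of an edge by the component containing its end in $U_2$. The legs at $U_1$ are disjoint arcs with one end on the boundary, so they do not separate the rectangle. Hence some generic arc from $u$ to the right side avoids them and $U_1$. Two consecutive labelled points on this arc have different labels. Take the subarc between them, and wherever it ends on an edge, prolong it alongside that edge to the end in $U_2$. The resulting arc could be added to $F$, a contradiction.

So $F$ is a tree, and the frontier of a thin neighborhood of $F$ is the required arc.
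\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:int}]
The given approximation embeds $\hat G$ in $\cH'\subseteq\cH$. For $\rho=\nu\mu$, the rectangle $\cP(\rho)$ contains a bipartite graph with edge set $E_\rho$. Each of its vertices $v_\rho$ has at most one link, which leaves through the valve at the old disc of $v$. Claim~\ref{claim:wall} gives an arc across $\cP(\rho)$ that crosses each edge of $E_\rho$ once, avoids the links, and has each $v_\rho$ on the side of its old disc. Widen these arcs to thin strips, and apply an isotopy of $\cH$ that takes the strips to the pipes. Now each $v\in V_\nu$ is represented inside $\cD(\nu)$ by the tree formed by its copies and links. Contracting these trees, and putting back the isolated vertices, gives an approximation of $I$.

It remains to check the rotations. Let $v$ have type $\{\rho_1,\dots,\rho_k\}$. By~\eqref{eq:R} we have $\beta_v=[r_1\cdots r_k]$, where $r_j$ is a tournament on $X_v\cap E_{\rho_j}$. For $k\le1$ there is nothing to check. For $k\ge2$ the rotation at $v_{\rho_j}$ follows $[r_j\,\ell_j]$, where $\ell_j$ is the link at $v_{\rho_j}$. If $k=2$, Claim~\ref{claim:split} shows that the rotation at $v$ follows $[r_1r_2]$. If $k\ge3$, the center has rotation $[\ell_1\cdots\ell_k]$. Contract the links in turn. By Claim~\ref{claim:split}, after $j$ contractions the rotation follows $[r_1\cdots r_j\,\ell_{j+1}\cdots\ell_k]$. So in the end it follows $\beta_v$.
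\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Call a pipe \emph{wide} if it contains at least two edges. A reduced instance is \emph{stable} if, at both ends of every wide pipe $\rho$, the edges of $E_\rho$ end in distinct vertices and these form a single class of pipe degree $2$. In a stable instance the map is locally injective.

\begin{claim}
\label{claim:stable}
If $I$ has a formal approximation and $G$ has an edge, then $I^{(i)}$ is stable for some $i$ with $1\le i\le\min\{|V(G)|,|E(G)|\}$.
\end{claim}
\begin{proof}
All derivatives exist by Claims~\ref{claim:red} and~\ref{claim:der}. For an instance $J$ let $p(J)=\sum(|E_\rho|-1)\ge0$, summed over its nonempty pipes. Reduction does not change $p$.

Let $J$ be reduced. Then $p(J')=\sum(n-1)$, summed over the sizes $n$ of the classes of pipe degree $2$ in $J$. Consider a valve of a nonempty pipe $\rho$, and let $n_1,\dots,n_k$ be the sizes of those of these classes that use it. As $\sum_j n_j\le|E_\rho|$, we have
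\[
\sum_{j=1}^k(n_j-1)\le|E_\rho|-1.
\]
If $\rho$ is wide, equality forces $k=1$ and $n_1=|E_\rho|$. Summing over all these valves gives $2p(J')\le2p(J)$, with equality only if $J$ is stable.

Hence $I^{(i)}$ is stable for some $i$ with $1\le i\le p(I')+1$. Finally, $p(I')\le p(I)\le|E(G)|-1$, and $p(I')\le|V(G)|-1$ because the classes are disjoint sets of vertices of $\red(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge. By Claims~\ref{claim:drawing}, \ref{claim:red} and~\ref{claim:der}, the drawing $\psi_0$ yields formal approximations of $I$ and of all its derivatives. Choose $i$ by Claim~\ref{claim:stable}, and work in the stable instance $I^{(i)}$.

If a wide pipe $\rho$ ends in a class of type $\{\rho,\rho'\}$, then $\rho'$ is wide too. So the vertices of the class have degree $2$ and match $E_\rho$ with $E_{\rho'}$. The wide pipes are thereby arranged in cyclic sequences, which we call \emph{rings}. Joining the consecutive pipes of a ring by bands through the discs gives an annulus or a M\"obius band. Fix a pipe $\rho$ in a ring. Following the edges once around the ring defines a permutation $g$ of $E_\rho$. Its orbits correspond to connected components of $G^{(i)}$ that are cycles. By Claim~\ref{claim:order}(i), each band carries the tournament of one pipe to that of the next. So in every formal approximation of $I^{(i)}$,
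\begin{equation}
\label{eq:ring}
\text{$g$ preserves the tournament in $\rho$ on an annulus, and reverses it on a M\"obius band.}
\end{equation}

\paragraph{Winding case.}
Suppose that some ring has an orbit of size at least $3$, and let $C$ be the corresponding cycle. A permutation that preserves or reverses a finite linear order has order at most $2$. So the tournament on this orbit can never be linear. By Claim~\ref{claim:drawing} and~\eqref{eq:ring}, applied to the restriction of $I^{(i)}$ to $C$, this restriction has no approximation. Nor has $I$: by Claims~\ref{claim:drawing}, \ref{claim:red} and~\ref{claim:der}, an approximation of $I$ would yield a formal approximation of the same instance $I^{(i)}$ with linear orders in all pipes. Thus (b) holds.

\paragraph{Embeddable case.}
Suppose that all orbits in all rings have size at most $2$. On an annulus, $g$ cannot exchange two edges, by~\eqref{eq:ring}. So $g$ is the identity, and it preserves any linear order of $E_\rho$. On a M\"obius band, $g$ cannot fix two edges. So it reverses a linear order of the form $a_1,\dots,a_k,g(a_k),\dots,g(a_1)$, with the fixed edge, if any, inserted in the middle. In both cases we can carry the linear order consistently around the ring. Draw the edges in the pipes of every ring in these orders. Every other pipe contains at most one edge.

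Two vertices of a cluster are either parallel or use disjoint sets of pipes. In the first case their edges do not interleave, by the choice of the orders. In the second case interleaving depends only on the positions of the valves, and is excluded by~\eqref{eq:R}. So the stars can be drawn disjointly in the discs, and we obtain an approximation of $I^{(i)}$. Each vertex $v$ has at most one edge in each pipe. Hence its rotation is the cyclic order of its valves, which is $\beta_v$ by~\eqref{eq:R}.

This approximation therefore follows the formal approximation of $I^{(i)}$. Repeated use of Claims~\ref{claim:red} and~\ref{claim:int} gives an approximation of $I$ that follows the formal approximation obtained from $\psi_0$. At an even vertex $v$ of $\psi_0$, the parity rotation $\beta_v$ is the rotation of $\psi_0$, and no other cyclic order follows it. Thus (a) holds.
\end{proof}

\end{document}
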